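# The Bianchi Identity and Field Equations from Killing Spinor Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaya has shown that a Killing spinor of $D=11$ supergravity implies the Einstein equations, provided that the Bianchi identity, the 4-form field equation and some components of the Einstein equations are imposed. We prove that none of these hypotheses is needed when more than half of the supersymmetry is preserved. If a Lorentzian metric and an arbitrary 4-form $F$ admit more than 16 Killing spinors, then $F$ is closed and all field equations hold. The best previous result, due to Figueroa-O'Farrill and Santi, assumes $dF=0$. The Bianchi identity does not follow from the usual integrability condition, which allows $dF\neq0$ with up to 20 spinors. We exclude these cases by differentiating a pure spinor determined by $dF$. The number 16 is optimal for each of the three equations.

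## 1 Introduction

Supersymmetric solutions of supergravity are usually found by solving the first order Killing spinor equations, so one would like to know which of the remaining equations are then automatic. For $D=11$ supergravity, Kaya [1, 2] proved that one Killing spinor implies the Einstein equations if the 4-form is closed and obeys its field equation, and if the mixed time-space components of the Einstein equations hold in some orthonormal frame. The generalized brane solutions of [2] were constructed with this theorem.

The theorem has since been sharpened in several ways. Gauntlett and Pakis [3] showed that the last hypothesis can be dropped for a timelike Killing spinor, and reduces to a single component for a null one. The integrability conditions for several spinors were organized as a linear system in [4]. With 32 Killing spinors, all equations follow from the vanishing of the supercovariant curvature [5]. The strongest general result is that of Figueroa-O'Farrill and Santi [7]: if $F$ is closed and there are more than 16 Killing spinors, then the 4-form and Einstein equations hold. They use closure to show that the Killing vectors built from the spinors preserve $F$, and this underlies the Killing superalgebra and the homogeneity theorem [6] on which their proof rests. Closure is also a separate condition in the reconstruction of solutions from superalgebras [7, 8]. To our knowledge it has not been removed.

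In this paper we remove it. Above 16 supersymmetries, the Killing spinor equation alone is sufficient for a configuration to solve the theory. We use neither homogeneity nor the Killing superalgebra. Three tools are borrowed: counting dimensions against the kernel of a null vector [6], working with the spinors orthogonal to the Killing spinors [9], and representing spinors by forms [10].

Section 2 states the theorem and collects the spinor algebra we need. In section 3 we derive the 4-form and Einstein equations without assuming closure. Section 4 describes the spinors in the image of $dF$, and section 5 proves that $dF=0$. In section 6 we show on brane backgrounds that the bound is optimal, and draw some consequences. Section 7 contains concluding remarks.

## 2 Field equations from Killing spinor equations: a theorem

Let $M$ be a connected eleven dimensional spin manifold, with a smooth metric $g$ of signature $(-,+,\dots,+)$ and a smooth 4-form $F$. We use the conventions of [3]. We write $V$ for a tangent space and $S$ for the real 32 dimensional spinor space. Vectors are identified with one-forms, and a $p$-form $A$ acts on spinors as $\frac1{p!}A_{M_1\dots M_p}\Gamma^{M_1\dots M_p}$. Thus
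$$XA-(-1)^pAX=2\,i_XA . \tag{2.1}$$
With $f=F/24$, a Killing spinor is a solution of
$$D_X\epsilon=\nabla_X\epsilon+(3fX-Xf)\epsilon=0 . \tag{2.2}$$
Let $N$ be the number of independent Killing spinors. Their values span a subbundle $S'$ of rank $N$.

The equations of the theory are $B=0$, $L=0$ and $E=0$, where
$$B=dF,\qquad L=*\big(d{*F}+\tfrac12F\wedge F\big),$$
$$E_{MN}=R_{MN}-\tfrac1{12}\big(F_{MPQR}F_N{}^{PQR}-\tfrac1{12}g_{MN}F_{PQRS}F^{PQRS}\big).$$
For arbitrary $g$ and $F$, the integrability condition of (2.2) is equation (2.28) of [3]. In Clifford notation it reads
$$\big(12E(X)+X\Phi+3\Phi X\big)\epsilon=0,\qquad \Phi=L+B, \tag{2.3}$$
for all $X\in V$ and $\epsilon\in S'$, where $E(X)$ is the vector $E(X,\cdot)$.

Our result is the following.

**Theorem.** *If $N>16$, then $dF=0$, and $(g,F)$ satisfies the 4-form and Einstein equations of $D=11$ supergravity.*

We assume $N>16$ until the end of section 5.

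### Definitions

The facts recalled here are standard [10, 11, 12]. The space $S$ has a symplectic form $\langle\,,\rangle$. Vectors and 5-forms are skew-adjoint for it, and 4-forms are self-adjoint. For timelike $T$ with the appropriate time orientation,
$$q(u,u')=\langle u,Tu'\rangle \tag{2.4}$$
is positive definite. The current $K(u)$ of a nonzero spinor, defined by $g(K(u),X)=\langle u,Xu\rangle$, is timelike or null. A null vector annihilates $u$ exactly when it is proportional to $K(u)$.

**Null vectors.** For a real null vector $Y$, the space $\Delta_Y=\ker Y=YS$ has dimension 16. It is a Euclidean Clifford module for $\mathbb R^9=Y^\perp/Y$. Vectors and 4-forms act on it symmetrically, and 2-forms act skew-symmetrically.

Every nonzero $\eta\in\Delta_Y$ obeys $m\eta=\eta$ for some unit vector $m\in\mathbb R^9$. The eigenspaces $\Delta^\pm$ of $m$ are the half-spin modules of $\mathbb R^8=m^\perp$. Each nonzero $\eta'\in\Delta^+$ obeys
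$$\mathbb R^9\eta'=\mathbb R\eta'\oplus\Delta^- . \tag{2.5}$$
We will use the following consequence twice.

> $(\ast)$ If a proper subspace $C\subset\Delta_Y$ contains a subspace $A\ne0$ and also $\mathbb R^9A$, then $m$ can be chosen so that $A\subset\Delta^+$ and $\Delta^-\subset C$.

To see this, take $\eta\neq0$ orthogonal to $C$. Then $A$ is orthogonal to $\mathbb R^9\eta\supset\Delta^-$, and (2.5) applies to the elements of $A$.

**Pure spinors.** A nonzero complex spinor $\lambda$ is pure if it is annihilated by a five dimensional isotropic subspace $W\subset V_{\mathbb C}$. We can then write
$$V_{\mathbb C}=W\oplus\mathbb Cn\oplus W^*,\qquad g(n,n)=1,\qquad n\lambda=\lambda .$$
Here $W^*$ is isotropic and dual to $W$ under $g$, and $n$ is orthogonal to both. Then
$$S_{\mathbb C}=\Lambda^0\oplus\dots\oplus\Lambda^5,\qquad\Lambda^p=\Lambda^pW^*,\qquad\lambda=1 .$$
A vector $\alpha\in W^*$ acts as $\alpha\wedge$, a vector $X\in W$ acts as $2i_X$, and $n$ acts as $(-1)^p$. We write $\Lambda^{\le p}$ for the sum of the degrees up to $p$.

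The symplectic form pairs $\Lambda^p$ with $\Lambda^{5-p}$. Hence for a 5-form $A$,
$$\langle\lambda,A\lambda\rangle=0\iff A|_W=0 . \tag{2.6}$$
A real spinor with timelike current is of the form $\lambda+\bar\lambda$ with $\lambda$ pure. In that case we may take $W^*=\bar W$, and $n$ is an imaginary multiple of the current. Complex conjugation then exchanges $\Lambda^p$ and $\Lambda^{5-p}$.

## 3 The 4-form and Einstein equations

This section is algebraic. Let $Y$ be any real null vector. Since $N>16$, there is a nonzero $\epsilon\in S'\cap\Delta_Y$.

Set $X=Y$ in (2.3) and multiply by $Y$. This gives $E(Y,Y)=0$. As $Y$ is arbitrary, $12E=\mu g$ for some number $\mu$.

Put $\varphi=i_Y\Phi$, so that $Y\Phi+\Phi Y=2\varphi$. Equation (2.3) with $X=Y$ now says that $\varphi\epsilon=0$. Next take $X\perp Y$ and multiply (2.3) by $Y$. We get $(-2X\varphi+6\varphi X)\epsilon=0$, and therefore $\varphi X\epsilon=0$. By (2.5), $\varphi$ annihilates the space $\Delta^-$ defined by $\epsilon$.

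As a form on $\mathbb R^9=\mathbb R^8\oplus\mathbb Rm$, we can write
$$\varphi=(a_2+m\wedge a_1)+(a_4+m\wedge a_3),\qquad a_k\in\Lambda^k\mathbb R^8 ,$$
where the first bracket is $i_YL$. The part of $\varphi$ that preserves $\Delta^-$ is $a_2+a_4$. Its skew-symmetric part must vanish on $\Delta^-$, so $a_2=0$. The part that maps $\Delta^-$ to $\Delta^+$ must vanish too. Since $\Lambda^1\mathbb R^8\oplus\Lambda^3\mathbb R^8\cong\mathrm{Hom}(\Delta^-,\Delta^+)$, this gives $a_1=0$. Therefore
$$L(Y,X,X')=0\qquad\text{for all null }Y\text{ and all }X,X'\perp Y .$$
If $X$ and $X'$ span a spacelike plane, its orthogonal complement is spanned by null vectors, so $L(\cdot,X,X')=0$. Such pairs form an open set, and thus $L=0$.

We are left with $(\mu X+XB+3BX)\epsilon=0$ for all $\epsilon\in S'$. Taking the gamma trace and using $\Gamma^MB\Gamma_M=-B$, we obtain
$$(11\mu+8B)\epsilon=0 .$$
Since $B$ is skew-adjoint, an eigenspace with nonzero eigenvalue is isotropic for the symplectic form, and has dimension at most 16. Hence $\mu=0$. Altogether,
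$$E=0,\qquad L=0,\qquad B\epsilon=0,\qquad BX\epsilon=0\qquad(\epsilon\in S',\ X\in V). \tag{3.1}$$

One cannot go on to deduce $B=0$ from (2.3). Take the decomposition defined by a timelike spinor, and let $B$ be the real part of a generator of $\Lambda^5W^*$. It annihilates $\Lambda^1\oplus\dots\oplus\Lambda^4$. So (3.1), and with it (2.3), holds on the 20 dimensional space of real spinors in $\Lambda^2\oplus\Lambda^3$. Excluding such solutions requires derivatives.

## 4 Spinors in the image of $dF$

Let $P$ be the symplectic complement of $S'$, so that $\dim P\le15$. Define
$$U=\{u\in P:\ Vu\subset P\} .$$
By (3.1) and skew-adjointness, the image of $B$ lies in $U$.

Suppose that $U\ne0$. We show that every nonzero $\lambda\in U_{\mathbb C}$ with $q(\lambda,\lambda)=0$ is pure, and that in its decomposition
$$U_{\mathbb C}\cap\Lambda^{\le2}=\{s\in U_{\mathbb C}:\ q(s,\lambda)=0\}. \tag{4.1}$$
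For such a $\lambda$, let $Q\subset P_{\mathbb C}$ be the span of $\lambda$, $\bar\lambda$, $V\lambda$ and $V\bar\lambda$. We will find that $\dim Q=12$, so that
$$\dim P_{\mathbb C}/Q\le3 . \tag{4.2}$$

### Timelike case

Suppose that $U$ contains a spinor $u=\lambda+\bar\lambda$ with timelike current. The spinors $u$ and $Vu$ span
$$Q=\Lambda^0\oplus\Lambda^1\oplus\Lambda^4\oplus\Lambda^5 .$$
It follows that $\lambda,\bar\lambda\in U_{\mathbb C}$, and that (4.2) holds.

Let $s=\sum s_p$ be any element of $U_{\mathbb C}$. Since $s$ and $ns$ lie in $P_{\mathbb C}$, so does $s_2$. For $\alpha\in W^*$, the element $\alpha\wedge s_1+\alpha\wedge s_2$ also lies in $P_{\mathbb C}$.

If $s_2\ne0$, the map $\alpha\mapsto\alpha\wedge s_2$ has rank at least three. Together with $s_2$ this gives four independent elements modulo $Q$, contrary to (4.2). So $s_2=0$. If $s_1\neq0$, the map $\alpha\mapsto\alpha\wedge s_1$ has rank four, so $s_1=0$ as well. Conjugation gives $s_3=s_4=0$.

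Thus $U_{\mathbb C}=\mathbb C\lambda\oplus\mathbb C\bar\lambda$, and all nonzero elements of $U$ are timelike. The two summands are the two $q$-isotropic lines, and both sides of (4.1) equal $\mathbb C\lambda$. In this case we take $T$ along $K(u)$, so that $T\lambda$ is proportional to $\lambda$.

### Null case

Otherwise, a nonzero $u\in U$ has a null current $e$, and $u\in\Delta_e$. The space $P\cap\Delta_e$ contains the nine dimensional space $\mathbb R^9u$. If some $u'\in U$ had $eu'\ne0$, then $eP$ would contain the nine dimensional space $\mathbb R^9eu'$. This would give
$$\dim P=\dim(P\cap\Delta_e)+\dim eP\ge18 .$$
Hence $U\subset\Delta_e$. Applying $(\ast)$ to $C=P\cap\Delta_e$, we get $U\subset\Delta^+$ for some unit vector of $\mathbb R^9$, which we call $n$.

Choose a real null vector $Z$ with $g(e,Z)=1$, and represent $\mathbb R^9$ by the vectors orthogonal to $e$ and $Z$. On $\Delta_e$, the form $q$ is a multiple of the Euclidean product. An isotropic element $\lambda\in\Delta^+_{\mathbb C}$ is a pure spinor of $\mathbb C^8$, with a four dimensional annihilator $W_0$. It is therefore pure in eleven dimensions, with
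$$W=W_0\oplus\mathbb Ce,\qquad W^*=W_0^*\oplus\mathbb CZ,\qquad W_0^*=\bar W_0 .$$
In this decomposition $\Delta^+_{\mathbb C}=\Lambda^0\oplus\Lambda^2W_0^*\oplus\Lambda^4W_0^*$. The first two summands form the orthogonal complement of $\lambda$, which proves (4.1). The last summand is spanned by $\bar\lambda$, and so
$$Q=\Lambda^0\oplus\Lambda^1\oplus\Lambda^3W_0^*\oplus\Lambda^4W_0^*\oplus\Lambda^5 . \tag{4.3}$$
This again has dimension 12. In this case we take $T=\pm(Z-e)$. Then $T\lambda=\pm Z\lambda$ is pure, with annihilator $W_0\oplus\mathbb CZ$.

## 5 The Bianchi identity

The space $U$ is the kernel of a smooth bundle map, so its dimension is locally constant on a dense open set. It is enough to prove $B=0$ at a point $x$ of this set.

Suppose first that $\dim U\ge2$, and let $\lambda$ be a nonvanishing local $q$-isotropic section of $U_{\mathbb C}$. By section 4 it is a pure spinor field. Our aim is to prove that
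$$\langle T\lambda,BT\lambda\rangle=0\quad\text{at }x . \tag{5.1}$$

Differentiating $\langle\epsilon,s\rangle=0$ with (2.2) shows that the connection $\nabla_X+3Xf-fX$ preserves $P$. Both $\lambda$ and $Y\lambda$ are sections of $P_{\mathbb C}$, for any vector field $Y$. Hence for all complex vectors $X$ and $Y$,
$$\nabla_X\lambda+(3Xf-fX)\lambda\in P_{\mathbb C}, \tag{5.2}$$
$$Y\nabla_X\lambda+(3Xf-fX)Y\lambda\in P_{\mathbb C}. \tag{5.3}$$
For a section $X'$ of $W$, differentiating $X'\lambda=0$ gives
$$X'\nabla_X\lambda=-(\nabla_XX')\lambda . \tag{5.4}$$
In particular $\nabla_X\lambda\in\Lambda^{\le2}$.

### A restriction on the 4-form

We claim that at each point there is an $\omega\in\Lambda^2W^*$ such that, for $X_i\in W$ and all $Y$,
$$f(X_1,X_2,X_3,Y)=\omega(X_1,X_2)\,g(X_3,Y)+\text{cyclic}. \tag{5.5}$$

To prove this, take a real null $Y\notin W^\perp$. It is injective on $U$, since it is not proportional to the current of any element of $U$. As $YU\subset P\cap\Delta_Y$, we have $\dim YP\le13$. Moreover, $YP$ contains $YU$ and $\mathbb R^9YU$. By $(\ast)$, there is a splitting of $\Delta_Y$ with
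$$YP=\Delta^-\oplus\Sigma,\qquad YU\subset\Sigma\subset\Delta^+,\qquad\dim\Sigma\le5 .$$

The spinor $\nu=Y\lambda\in\Delta^+_{\mathbb C}$ is annihilated by $W_Y=W\cap Y^\perp$, which embeds in $\mathbb C^9$ as a four dimensional subspace. A vector annihilating $\nu$ has no component along $m$, so $W_Y\subset\mathbb C^8$. Thus $\nu$ is a pure spinor of $\mathbb C^8$, and
$$\Delta^+_{\mathbb C}=\mathbb C\nu\oplus\Lambda^2W_Y^*\oplus\mathbb C\bar\nu .$$
The middle summand is the orthogonal complement of $\nu$ and $\bar\nu$, and its inner product is the wedge pairing. Since $\nu,\bar\nu\in\Sigma_{\mathbb C}$, the space $\Sigma_{\mathbb C}\cap\Lambda^2W_Y^*$ is the complexification of a Euclidean space of dimension at most three. It therefore contains no totally isotropic subspace of dimension three.

Now take $X\in W_Y$ in (5.3) and multiply by $Y$. The derivative of $\lambda$ drops out, and $XY\lambda=0$. By (2.1), what remains is
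$$3YXfY\lambda=-12\,(i_Xi_Yf)\,\nu\in YP_{\mathbb C}.$$
Let $\gamma$ be the restriction of $i_Yf$ to $W_Y$. The component of $(i_Xi_Yf)\nu$ in $\Lambda^2W_Y^*$ is $i_X\gamma$, so $i_X\gamma\in\Sigma_{\mathbb C}$ for all $X\in W_Y$. A nonzero 3-form in four dimensions is decomposable, and its contractions span a totally isotropic subspace of dimension three. Hence $\gamma=0$, which is to say
$$(Y\wedge i_Yf)|_W=0 . \tag{5.6}$$

The left side of (5.6) is quadratic in $Y$, and by continuity it vanishes on the whole real null cone. It is therefore a multiple of $g(Y,Y)$. It also vanishes at $Y=n$, so (5.6) holds for all $Y\in V_{\mathbb C}$.

Polarizing (5.6), with one of the two vectors in $W^\perp$, shows that $i_Yf|_W=0$ for $Y\in W^\perp$. For $\alpha\in W^*$, put $h(\alpha)=i_\alpha f|_W$. Polarization also gives
$$\alpha\wedge h(\alpha^k)+\alpha^k\wedge h(\alpha)=0 ,$$
where $\alpha^k$ is the basis dual to a basis $X_k$ of $W$. Contracting with $X_k$ and summing over $k$, we find $3h(\alpha)=\alpha\wedge\sum_k i_{X_k}h(\alpha^k)$. This proves (5.5).

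Let $j=\sum_k\alpha^k\wedge X_k$, which acts on $\Lambda^p$ as $2p-5$. By (5.5), the form $f-\omega\wedge j$ has no term with three factors from $W^*$, so it raises the degree by at most one. Since $\omega\wedge j=\frac12(\omega j+j\omega)$, we obtain
$$fs=(2p-3)\,\omega\wedge s\mod\Lambda^{\le p+1},\qquad s\in\Lambda^p . \tag{5.7}$$

### Derivatives along $W$

Let $X\in W$ and $\alpha\in W^*$. By (5.7), $(3Xf-fX)\lambda\in\Lambda^{\le1}$. Also, modulo $\Lambda^{\le1}$,
$$(3Xf-fX)\alpha\equiv-6\,i_X(\omega\wedge\alpha)+6\,\alpha(X)\,\omega=6\,\alpha\wedge i_X\omega .$$
Put $w_X=\nabla_X\lambda+6\,i_X\omega\in\Lambda^{\le2}$. Since $\Lambda^{\le1}\subset P_{\mathbb C}$, equations (5.2) and (5.3) say that $w_X$ and $\alpha\wedge w_X$ lie in $P_{\mathbb C}$. So do $nw_X$ and $Ww_X$, because $w_X$ has degree at most two. Hence $w_X\in U_{\mathbb C}\cap\Lambda^{\le2}$.

By (4.1), this is the tangent space at $\lambda$ to the isotropic cone of $U_{\mathbb C}$. Keeping $\lambda(x)$ fixed, we may change the first derivative of the section at $x$ by any linear map into this tangent space. We use this freedom to set $w_X=0$ at $x$ for all $X\in W$. Neither $\omega(x)$ nor the statement (5.1) is affected. Equation (5.4) then gives, at $x$,
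$$\nabla_XX'=12\,\omega(X,X')\,n\mod W \tag{5.8}$$
for sections $X,X'$ of $W$.

### Timelike case

By (5.5), $f(X_1,X_2,X_3,Y)=0$ whenever $X_i\in W$ and $Y\in W^\perp$. In particular $f|_W$ vanishes identically near $x$. By (5.8), $\nabla_XX'\in W^\perp$ at $x$. It follows that $(\nabla_Xf)|_W=0$ for $X\in W$, and so $dF|_W=0$. By (2.6), this is (5.1).

### Null case

By (2.6), we must now show that $dF$ vanishes on $W_0\oplus\mathbb CZ$. Let $\omega_0$ be the restriction of $\omega$ to $W_0$. Define three more 2-forms on $W_0$ by
$$\sigma(X,X')=g(\nabla_ZX,X'),\qquad\tau(X,X')=f(n,X,X',Z),\qquad\xi=\sigma-12\,\tau .$$

Take a basis $X_1,\dots,X_4$ of $W_0$ at $x$. Extend it to sections of $W$ for which the $W$-term in (5.8) vanishes at $x$, and extend $Z$ with $\nabla Z=0$ at $x$. Then $g(X_l,Z)$ and its derivatives along $W$ vanish at $x$. By (5.5), the same holds for $f(X_j,X_k,X_l,Z)$. Hence
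$$(\nabla_{X_i}f)(X_j,X_k,X_l,Z)=-12\,(i_{X_i}\omega_0\wedge\tau)(X_j,X_k,X_l).$$
The alternating sum of these four terms is $-24\,\omega_0\wedge\tau$. For the fifth term of $df$, we use $f|_W=0$ and (5.5):
$$(\nabla_Zf)(X_1,\dots,X_4)=-\sum_lf(X_1,\dots,\nabla_ZX_l,\dots,X_4)=2\,(\omega_0\wedge\sigma)(X_1,\dots,X_4).$$
Altogether,
$$df(X_1,\dots,X_4,Z)=2\,(\omega_0\wedge\xi)(X_1,\dots,X_4). \tag{5.9}$$

To see that this vanishes, we work in $S_{\mathbb C}/Q$, which is graded by (4.3). Take $X=Z$ in (5.2), and $X=Z$, $Y=\alpha\in W_0^*$ in (5.3). By (5.7), the space $P_{\mathbb C}/Q$ contains elements
$$-8\,Z\wedge\omega_0+\dots,\qquad-4\,Z\wedge\alpha\wedge\omega_0+\dots, \tag{5.10}$$
where the dots denote terms of lower degree.

Next take $X=Y=Z$ in (5.3). This gives the element
$$Z\nabla_Z\lambda+3ZfZ\lambda=Z\wedge\big(\nabla_Z\lambda-6\,(i_Zf)\lambda\big).$$
The degree three part of $(i_Zf)\lambda$ is a multiple of $Z\wedge\omega$, and drops out. On $W_0$, its degree two part is $f(Z,\cdot,\cdot,n)=-\tau$. By (5.4), the degree two part of $\nabla_Z\lambda$ on $W_0$ is $-\sigma/2$. So $P_{\mathbb C}/Q$ also contains
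$$-\tfrac12\,Z\wedge\xi+\dots, \tag{5.11}$$
with the same combination $\xi$ as in (5.9).

By (4.2), at most three of the leading terms in (5.10) and (5.11) are independent. Suppose that $\omega_0\ne0$. The map $\alpha\mapsto\alpha\wedge\omega_0$ on $W_0^*$ has rank two if $\omega_0\wedge\omega_0=0$, and rank four otherwise. Therefore $\omega_0\wedge\omega_0=0$, and (5.10) already supplies three independent leading terms. This forces $\xi$ to be a multiple of $\omega_0$.

Thus $\omega_0\wedge\xi=0$, whether or not $\omega_0$ vanishes. By (5.9), this proves (5.1).

### End of the proof

If $U=0$ at $x$, then $B=0$ there. Otherwise, let $u_i$ be a $q$-orthonormal basis of $U$. Since $B$ is skew-adjoint and has its image in $U$,
$$B=\sum_{i,j}c_{ij}\,u_i\,\langle u_j,\cdot\,\rangle,\qquad c_{ij}=c_{ji}.$$
If $\dim U\ge2$, then (5.1) says that $\sum c_{ij}\lambda_i\lambda_j=0$ for all complex $\lambda_i$ with $\sum\lambda_i^2=0$. So $c$ is a multiple of the identity matrix. This is trivially true if $\dim U=1$.

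On the other hand, $\operatorname{tr}c=\operatorname{tr}(TB)$. This trace is zero, because $TB$ is the sum of a 4-form and a 6-form. Hence $c=0$ and $B=0$ at $x$. By continuity, $dF=0$ on $M$. Together with (3.1), this proves the theorem. $\square$

## 6 Interpretation and special cases

### Branes with sixteen supersymmetries

Consider the M5-brane, the M2-brane and the gravitational wave [13], with an arbitrary positive function $H(y)$:
$$ds^2=H^{-1/3}dx_{1,5}^2+H^{2/3}dy_5^2,\qquad F=\pm *_5dH,$$
$$ds^2=H^{-2/3}dx_{1,2}^2+H^{1/3}dy_8^2,\qquad F=\pm\,dx^0\wedge dx^1\wedge dx^2\wedge dH^{-1},$$
$$ds^2=2\,du\,dv+H\,du^2+dy_9^2,\qquad F=0 .$$
The Killing spinor equation does not require $H$ to be harmonic. Each configuration has 16 Killing spinors, namely $H^{-1/12}\epsilon_0$, $H^{-1/6}\epsilon_0$ and $\epsilon_0$ respectively, where the constant spinor $\epsilon_0$ obeys one projection.

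If $H$ is not harmonic, the first has $B\ne0$. The second has $B=0$ and $L\neq0$, and the third has $B=L=0$ and $E\ne0$. So none of the three equations follows from 16 supersymmetries, even when the preceding ones are imposed. The hypothesis $N>16$ is therefore optimal, and below this bound conditions like those of [2, 3] cannot be avoided in general.

A smooth distribution of branes appears as a nonzero $B$, $L$ or $E$. As long as the Killing spinor equation keeps the form (2.2), the theorem shows that no such distribution is compatible with more than half of the supersymmetry. This includes superpositions of fivebranes with charges of either sign, which are not covered by [7].

### Homogeneity and Killing superalgebras

Solutions with $N>16$ are locally homogeneous [6]. Hence any pair $(g,F)$ with more than 16 Killing spinors is locally homogeneous, with no assumption on $F$.

In [7, 8], solutions are reconstructed from Lie superalgebras $\mathfrak h\oplus V\oplus S'$ with $\mathfrak h\subset\mathfrak{so}(V)$ and $\dim S'>16$. The data include an $\mathfrak h$-invariant 4-form $F_0$ on $V$ and a linear map $A:V\to\mathfrak{so}(V)$. Among the brackets are
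$$[v,w]=A_vw-A_wv\mod\mathfrak h,\qquad[v,s]=A_vs+\tfrac1{24}(vF_0-3F_0v)s .$$
In addition, $F_0$ is required to satisfy an algebraic equation, which says that the corresponding invariant 4-form is closed.

This last requirement is redundant. On the locally homogeneous space defined by $\mathfrak h\subset\mathfrak h\oplus V$, the map $A$ is the Nomizu map of the Levi-Civita connection. So $v\mapsto A_v+\frac1{24}(vF_0-3F_0v)$ is the Nomizu map of $D$, for the invariant 4-form with value $-F_0$. By the Jacobi identity, it defines a representation of $\mathfrak h\oplus V$ on $S'$. Thus $D$ is flat on the corresponding subbundle, and there are locally more than 16 Killing spinors. The theorem then gives closure.

### Ten dimensions

A configuration of massless IIA supergravity with closed Ramond-Ramond 2-form lifts locally to eleven dimensions, together with its Killing spinors. The lift uses no other equation. If there are more than 16 Killing spinors, the Bianchi identities of the 3-form and the 4-form therefore hold, as do all field equations.

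## 7 Conclusions

We have shown that more than 16 Killing spinors imply every bosonic equation of $D=11$ supergravity, including the Bianchi identity, and that 16 do not. In this range, all hypotheses of Kaya's theorem other than supersymmetry can be dropped, and so can the closure hypothesis of Figueroa-O'Farrill and Santi.

The three equations arise in different ways. The 4-form and Einstein equations follow algebraically from the integrability condition. The same is true of the Bianchi identity for $N>20$, since then $\dim P<12$ forces $\dim U\le1$. For $17\le N\le20$ the algebra permits $dF\ne0$, and the differential argument of section 5 is needed.

Our proof does not cover type IIB supergravity, or type IIA with a mass or a non-closed 2-form. It would be interesting to know whether the same bound holds there, and to classify the smooth sources that preserve exactly 16 supersymmetries.
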